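\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{rem}[lemma]{Remark}
\newenvironment{remarkn}{\begin{rem}\rm}{\end{rem}}
\newenvironment{tabel}{\begin{enumerate}%
\renewcommand{\labelenumi}{{\rm\bf\Roman{enumi}.}}}{\end{enumerate}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1}\hspace{8pt}}%
{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\Ri}{{\bf R}}
\newcommand{\Ni}{{\bf N}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cd}{{\cal D}}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\begin{center}
{\Large\bf Propagation and separation for degenerate\\[2mm]
elliptic operators: a short proof}\\[4mm]
Claude. Autonomous unpublished manuscript
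\end{center}

\begin{abstract}
Ter Elst, Robinson, Sikora and Zhu proved that the viscosity semigroup of a
degenerate divergence form operator on $\Ri^d$ is conservative and obeys $L_2$
off-diagonal bounds, and that the associated waves have finite speed. They also
proved that it can fail to be ergodic for subelliptic operators with
$C^{2-\varepsilon}$ coefficients. We derive the first three properties from one
energy inequality. Separation follows from a change of sign in a variational
formula for the resolvent, and subellipticity of the examples from Minkowski's
inequality. No complex analysis, theory of Dirichlet forms or prior heat kernel
estimate is needed. We also recover their Gaussian and volume estimates.
\end{abstract}

\section{Introduction}\label{S1}

The subject of this note is the diffusion associated with the formal operator
\[
H=-\sum_{i,j=1}^d\partial_i\,c_{ij}\,\partial_j
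\]
on $\Ri^d$, where $C=(c_{ij})$ is real, symmetric, bounded and measurable, and
$C\geq0$ almost everywhere. If $C\geq\mu I>0$ then the heat kernel is H\"older
continuous and lies between two Gaussians \cite{Nash} \cite{Aro}. Ter Elst,
Robinson, Sikora and Zhu \cite{ERSZ1} studied what survives without this lower
bound. Our aim is to simplify the proof of their result.

Let $H_0$ be the viscosity operator, that is, the limit as $\varepsilon\to0$ of
the operators with coefficients $C+\varepsilon I$. Set $S_t=e^{-tH_0}$ and
$W_t=\cos(tH_0^{1/2})$, and let $K_t$ be the kernel of $S_t$. One calls $H_0$
{\bf subelliptic} of order $\gamma\in\langle0,1]$ if
\begin{equation}
H_0\geq\mu\,\Delta^\gamma-\nu\,I \label{esub}
\end{equation}
as forms for some $\mu>0$ and $\nu\geq0$, where $\Delta=-\sum_i\partial_i^2$.
Write $\Gamma(\psi)=|C^{1/2}\nabla\psi|^2$ and let $\cd$ be the set of real
Lipschitz functions with $\Gamma(\psi)\leq1$ almost everywhere. For non-empty
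sets $V_1,V_2$ define
\[
d_C(V_1\,;V_2)=\sup_{\psi\in\cd}\;\inf_{x\in V_1,\,y\in V_2}
\big(\psi(y)-\psi(x)\big)\in[0,\infty].
\]
No single statement of \cite{ERSZ1} is designated as the main theorem. We take
it to be the following collection of the results announced in its abstract.

\begin{thm}\label{tmain}
Let $V_1,V_2$ be measurable, $\varphi_1\in L_2(V_1)$, $\varphi_2\in L_2(V_2)$
and $t>0$.
\begin{tabel}
\item $S$ extends to a positive contraction semigroup on $L_p(\Ri^d)$ for all
$p\in[1,\infty]$, and $S_t\one=\one$.
\item $|(\varphi_2,S_t\varphi_1)|\leq
e^{-d_C(V_1;V_2)^2/(4t)}\,\|\varphi_1\|_2\,\|\varphi_2\|_2$.
\item $(\varphi_2,W_t\varphi_1)=0$ if $t\leq d_C(V_1\,;V_2)$.
\item Let $\delta\in\langle1/2,1\rangle$, let $\Omega$ be the open unit ball and
choose the $C^{2\delta}$ coefficients
\begin{equation}
C(x)=\bigg|\frac{|x|^2-1}{|x|^2+1}\bigg|^{2\delta}I. \label{eexample}
\end{equation}
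Then $H_0$ is subelliptic of order $1-\delta$, but $S$ leaves $L_2(\Omega)$
invariant. The kernel $K_t$ vanishes almost everywhere on
$\Omega^{\rm c}\times\Omega$, is not continuous, and satisfies
$\|K_t\|_\infty\geq|\Omega|^{-1}$. Thus $S$ is not ergodic, and the upper and
lower Gaussian bounds both fail.
\end{tabel}
\end{thm}

In \cite{ERSZ1} Statement~II is proved by Davies' exponential perturbation
\cite{Dav}. Statement~III is deduced from it with the Phragm\'en--Lindel\"of and
Paley--Wiener theorems, following \cite{Sik2}. Conservation is imported from
the strongly elliptic theory. Separation is obtained by differentiating a
localized norm along the semigroup and taking three successive limits.
Subellipticity comes from Hardy's inequality, operator monotonicity and a
comparison of fractional powers of the Dirichlet and Neumann Laplacians.
Discontinuity of the kernel rests on the pointwise Gaussian estimates.

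Later work extended these results in several directions. Off-diagonal bounds
hold for local Dirichlet forms \cite{ERSZ2}, for sectorial forms \cite{ArE} and,
with Lipschitz coefficients, on $L_p$ \cite{LSZ}. Robinson and Sikora \cite{RoS}
derived separation from a capacity condition. Their proof uses locality of the
viscosity form, which \cite{ERSZ2} deduces from Statements~I and~II. McIntosh
and Morris \cite{McM} gave a direct commutator proof of finite speed for
first-order systems. The route through exponential perturbation and complex
analysis also remains in use \cite{CoS} \cite{Per}.

Our proof has three steps. First, we begin with the wave equation. The
classical energy method \cite{Fri} \cite{Che} gives Statement~III. Since waves
keep compact support, they also conserve the integral. The Gaussian average
of \cite{CGT} then gives Statements~I and~II together. Secondly, the resolvent
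of $H_0$ is a supremum over smooth test functions. Changing the sign of these
functions outside $\Omega$ proves separation, with no information on the domain
or locality of the viscosity form. Thirdly, subellipticity is reduced, along
transversal lines, to a one-dimensional consequence of Minkowski's inequality.
The tools are classical and are credited where they occur. The simplification
lies in using them to bypass the theories listed above.

Theorem~\ref{tmain} is proved in Sections~\ref{S2}, \ref{S3} and \ref{S6}.
Sections~\ref{S4} and \ref{S5} prove the four statements labelled as theorems
in \cite{ERSZ1}, namely 4.6, 5.1, 5.3 and 5.4 of the arXiv version. One identity
in the last of these needs a correction, explained in Remark~\ref{rsmooth}.
The letter $a$ denotes a positive constant whose value may change.

\section{Elliptic operators}\label{S2}

Let $L_{2;1}$ be the first-order Sobolev space and set
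$h(\varphi)=\int\Gamma(\varphi)$ for $\varphi\in L_{2;1}$. For $\varepsilon>0$
the form $h_\varepsilon(\varphi)=h(\varphi)+\varepsilon\|\nabla\varphi\|_2^2$ is
closed and has $C_c^\infty$ as a core. Let $H_\varepsilon$ be its operator. The
forms decrease as $\varepsilon\downarrow0$, so the $H_\varepsilon$ have a
positive self-adjoint limit in the strong resolvent sense (\cite{Kat},
Theorem~VIII.3.11). This is the definition of $H_0$. Consequently
$F(H_\varepsilon)\to F(H_0)$ strongly for every bounded continuous $F$
(\cite{ReS}, Theorem~VIII.20). We write $h_0$ for the form of $H_0$.

The limit can be described without reference to $\varepsilon$.

\begin{lemma}\label{lvar}
If $\lambda>0$ and $f\in L_2$ then
\begin{equation}
(f,(\lambda I+H_0)^{-1}f)=\sup_{\varphi\in C_c^\infty}
\Big(2\RRe(f,\varphi)-\lambda\|\varphi\|_2^2-h(\varphi)\Big). \label{evar}
\end{equation}
The supremum may equally be taken over $L_{2;1}$.
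\end{lemma}
\begin{pf}
Let $L$ be the operator of a closed form $k$, with $\lambda I+L$ positive and
invertible. If $u=(\lambda I+L)^{-1}f$ and $\varphi\in D(k)$ then
\[
2\RRe(f,\varphi)-\lambda\|\varphi\|_2^2-k(\varphi)
=(f,u)-\lambda\|\varphi-u\|_2^2-k(\varphi-u).
\]
So the analogue of (\ref{evar}) holds for $L$, with the supremum over any core
of $k$. Apply this to $h_\varepsilon$. Both sides increase as
$\varepsilon\downarrow0$, and the suprema over $\varepsilon$ and $\varphi$
commute.
\end{pf}

Lower bounded self-adjoint operators are ordered oppositely to their resolvents
(\cite{Kat}, Theorem~VI.2.21). Comparing the suprema therefore gives the
following facts, which also follow from Simon's description of $h_0$ \cite{Sim}.

\begin{cor}\label{ccomp}
One has $H_0\leq H_\varepsilon$, and $h_0=h$ if $C$ is strongly elliptic. If
$h(\varphi)\geq\mu\|\Delta^{\gamma/2}\varphi\|_2^2-\nu\|\varphi\|_2^2$ for all
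$\varphi\in C_c^\infty$ then $(\ref{esub})$ holds.
\end{cor}

Positivity has the usual proof. Let $f\geq0$ and
$u=(\lambda I+H_\varepsilon)^{-1}f$. Pairing with the negative part $u_-$ gives
$0\leq(u_-,f)=-\lambda\|u_-\|_2^2-h_\varepsilon(u_-)$, so $u\geq0$. Hence the
resolvents of $H_0$ preserve positivity, and so does
$S_t=\lim_n(I+tH_0/n)^{-n}$.

\section{$L_2$ off-diagonal estimates}\label{S3}

Fix $\kappa>0$ with $C\leq\kappa^2I$. Then $\cd$ contains every real function
with Lipschitz constant $\kappa^{-1}$. In particular $d_C$ is at least
$\kappa^{-1}$ times the Euclidean distance. The following proposition is the
source of all our propagation estimates.

\begin{prop}\label{pwave}
Let $\varphi\in L_2$ and $t\in\Ri$.
\begin{tabel}
\item If $\psi\in\cd$ and $\varphi$ vanishes on $\{\psi>\alpha\}$ then
$W_t\varphi$ vanishes on $\{\psi>\alpha+|t|\}$.
\item If $\varphi$ is supported in $\{|x|\leq R\}$ then $W_t\varphi$ is
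supported in $\{|x|\leq R+\kappa|t|\}$ and $\int W_t\varphi=\int\varphi$.
\end{tabel}
\end{prop}
\begin{pf}
We may assume $t>0$. Mollification changes $\alpha$ and $R$ by arbitrarily small
amounts, so we may also assume $\varphi\in L_{2;1}$. Set
$A=(C+\varepsilon I)^{1/2}\nabla$ and
$p_t=\int_0^t\cos(sH_\varepsilon^{1/2})\varphi\,ds$. By the spectral theorem $p$
is $C^1$ in $L_{2;1}$ and $C^2$ in $L_2$, with $p''=-H_\varepsilon p$, $p_0=0$
and $p_0'=\varphi$.

Let $\sigma\geq\|A\psi\|_\infty$. Define $f(s)=e^{-1/(s-\alpha)}$ for $s>\alpha$
and $f(s)=0$ otherwise. The bounded Lipschitz weight $w_t=f(\psi-\sigma t)$
satisfies $|Aw|\leq-w'$, where primes denote time derivatives. Put
$e=|p'|^2+|Ap|^2$. Since
\[
(wp',p'')=-(A(wp'),Ap)=-(wAp',Ap)-(p'Aw,Ap),
\]
one has
\[
\frac{d}{dt}\int w\,e=\int w'e-2\RRe(p'Aw,Ap)\leq\int(w'+|Aw|)\,e\leq0.
\]
The integral $\int w\,e$ is zero at $t=0$, and hence for all $t>0$. Therefore
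$p'_t=\cos(tH_\varepsilon^{1/2})\varphi$ vanishes on
$\{\psi>\alpha+\sigma t\}$. Any $\sigma>1$ is admissible for small
$\varepsilon$. Letting $\varepsilon\to0$ and then $\sigma\to1$ proves
Statement~I.

The choice $\psi=|x|/\kappa$ gives the support in Statement~II. With
$\sigma=1+\kappa^{-1}$ it also shows that $p'_s$ and $p_s$ are supported in one
ball for all $s\in[0,t]$ and $\varepsilon\leq1$. Let $\chi\in C_c^\infty$ equal
$1$ near this ball. Then $(\chi,p_s'')=-(A\chi,Ap_s)=0$. So
$(\chi,p'_t)=\int\varphi$, and we let $\varepsilon\to0$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{tmain}.I--III]
If $t<d_C(V_1\,;V_2)$ then some $\psi\in\cd$ has
$\inf_{V_2}\psi>\sup_{V_1}\psi+t$, and Proposition~\ref{pwave}.I gives
$(\varphi_2,W_t\varphi_1)=0$. The case of equality follows by continuity. This
proves Statement~III.

The spectral theorem gives
\begin{equation}
S_t=\int_\Ri G(s)\,W_{s\sqrt t}\;ds,\qquad G(s)=(4\pi)^{-1/2}e^{-s^2/4}.
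\label{eav}
\end{equation}
Only $|s|\geq\rho=t^{-1/2}d_C(V_1\,;V_2)$ contributes to
$(\varphi_2,S_t\varphi_1)$. Moreover $\int_{|s|\geq\rho}G\leq e^{-\rho^2/4}$,
because $G(\rho+s)\leq e^{-\rho^2/4}G(s)$ for $s\geq0$. This proves
Statement~II.

If $\varphi\in L_2$ is supported in $\{|x|\leq R\}$ then
$\|W_s\varphi\|_1\leq a\,(R+\kappa|s|)^{d/2}\|\varphi\|_2$ by
Proposition~\ref{pwave}.II. So Fubini's theorem applies to (\ref{eav}) and gives
$\int S_t\varphi=\int\varphi$. By positivity
$\|S_t\varphi\|_1\leq\int S_t|\varphi|=\|\varphi\|_1$. Thus $S_t$ extends to a
contraction on $L_1$ which preserves integrals. Duality and interpolation give
Statement~I.
\end{pf}

\begin{remarkn}
In \cite{ERSZ1} the distance $d'(x\,;y)$ between points is defined with
$\cd\cap C_c^\infty$ in place of $\cd$, and the bounds are stated for $d'$-balls
$B_i$ with centres $x_i$ and radii $r_i$. Each $\psi\in\cd\cap C_c^\infty$
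differs from $\psi(x_i)$ by at most $r_i$ on $B_i$. Hence
$d_C(B_1\,;B_2)\geq d'(x_1\,;x_2)-r_1-r_2$, and those bounds follow from
Theorem~\ref{tmain}. Since $d'\leq d_C$, the Gaussian and volume bounds below
also imply their versions with~$d'$.
\end{remarkn}

For later use fix a countable set $\cd_0$ which is dense in $\cd$ for locally
uniform convergence. Then $d_C(x\,;y)=\sup_{\psi\in\cd_0}(\psi(y)-\psi(x))$.

\section{Subelliptic heat kernel estimates}\label{S4}

In this section we assume (\ref{esub}) and set $n=d/(2\gamma)$. Decay for large
time requires a further hypothesis: there are $a_0,r_0>0$ such that
\begin{equation}
K_1(x\,;y)\geq a_0\quad\mbox{for almost all $(x,y)$ with }|x-y|\leq r_0.
\label{eloc}
\end{equation}
We treat two cases together. Let $v(t)=t^{-n}$ for $t\leq1$. For $t\geq1$ let
$v(t)=1$ in the general case, and $v(t)=t^{-d/2}$ when (\ref{eloc}) is assumed.
In both cases $v$ is non-increasing and $t^nv(t)$ is non-decreasing. Hence
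$v(st)\leq(1\vee s^{-n})\,v(t)$.

The first step is Nash's argument \cite{Nash}, with the time-dependent splitting
of Schonbek \cite{Sch}. The use of (\ref{eloc}) is taken from \cite{CKS}, as in
\cite{ERSZ1}.

\begin{lemma}\label{lnash}
If $m\in\Ni$ and $m>n/2$ then, for all $t>0$,
\[
\|S_t\|_{1\to2}^2\leq a\,v(t)\qquad\mbox{and}\qquad
\|(I+tH_0)^{-m}\|_{1\to2}^2\leq a\,v(t).
\]
In the general case $a$ depends only on $d,\gamma,\mu,\nu$ and $m$. In
particular $K_t$ is a bounded function.
\end{lemma}
\begin{pf}
We claim that there is a $b>0$ such that
\begin{equation}
\|\varphi\|_2^2\leq b\,\big(\tau\,h_0(\varphi)+v(\tau)\,\|\varphi\|_1^2\big)
\label{enash}
\end{equation}
for all $\tau>0$ and $\varphi\in D(h_0)\cap L_1$. Start from
$\|\varphi\|_2^2\leq a\,s^d\|\varphi\|_1^2+\int_{|\xi|>s}|\widehat\varphi|^2$.
If $\mu s^{2\gamma}=2(\nu+\tau^{-1})$ then (\ref{esub}) bounds the last integral
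by $2^{-1}(\tau h_0(\varphi)+\|\varphi\|_2^2)$. This proves (\ref{enash}) in the
general case, and for $\tau\leq1$ in the second case. If (\ref{eloc}) holds
then symmetry and $S_1\one=\one$ give
\begin{align*}
h_0(\varphi)&\geq(\varphi,(I-S_1)\varphi)
=2^{-1}\iint K_1(x\,;y)\,|\varphi(x)-\varphi(y)|^2\,dx\,dy\\
&\geq a_0\int|\widehat\varphi(\xi)|^2\int_{|z|\leq r_0}(1-\cos z\cdot\xi)\,dz\,d\xi
\geq a\int(|\xi|^2\wedge1)\,|\widehat\varphi(\xi)|^2\,d\xi.
\end{align*}
Then (\ref{enash}) follows for $\tau\geq1$ by taking $s=\tau^{-1/2}$.

Now let $\varphi\in L_1\cap L_2$ with $\|\varphi\|_1=1$ and set
$y(t)=\|S_t\varphi\|_2^2$. Then $y'=-2h_0(S_t\varphi)$. Apply (\ref{enash}) to
$S_t\varphi$ with $\tau=2t/(b(n+1))$. This gives $(n+1)y+ty'\leq a\,v(t)$, that
is, $(t^{n+1}y)'\leq a\,t^nv(t)$. The right side is non-decreasing, so
integration gives $y(t)\leq a\,v(t)$. The resolvent bound follows from
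$(m-1)!\,(I+tH_0)^{-m}=\int_0^\infty e^{-s}s^{m-1}S_{st}\,ds$.
\end{pf}

The Gaussian factor is obtained by truncating (\ref{eav}). This method is due to
Sikora \cite{Sik1} \cite{Sik2}, and is mentioned as an alternative in
\cite{ERSZ1}.

\begin{thm}\label{tgauss}
For each $\eta>0$ there is an $a>0$ such that, for all $t>0$,
\begin{equation}
K_t(x\,;y)\leq a\,v(t)\,e^{-d_C(x;y)^2/((4+\eta)t)} \label{egauss}
\end{equation}
almost everywhere. If $(\ref{eloc})$ holds then for each $R>0$ there is an
$a'>0$ such that
\[
(\varphi,S_t\varphi)\geq a'\,t^{-d/2}\,\|\varphi\|_1^2
\]
for all $t\geq1$ and positive $\varphi\in L_1\cap L_2$ with
$\diam\supp\varphi\leq R$. In that case $K_t(x\,;x)\geq a't^{-d/2}$ if $t\geq1$
and $K_t$ is continuous at $(x,x)$.
\end{thm}
\begin{pf}
Let $\psi\in\cd$ and $\alpha\leq\beta$, and put $\rho=(\beta-\alpha)t^{-1/2}$.
Let $\varphi_1,\varphi_2\in L_1\cap L_2$ vanish outside $\{\psi\leq\alpha\}$ and
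$\{\psi\geq\beta\}$, respectively. Choose a smooth even $\theta$, equal to $1$
for $|s|\geq\rho$ and to $0$ for $|s|<\rho-1$, whose derivatives of each order
are bounded independently of $\rho$. For $\rho\leq1$ take $\theta=1$.

By Proposition~\ref{pwave}.I one may replace $G$ by $\theta G$ when computing
$(\varphi_2,S_t\varphi_1)$ from (\ref{eav}). This replaces $S_t$ by
$F((tH_0)^{1/2})$, where $F(\lambda)=\int\theta(s)G(s)\cos(s\lambda)\,ds$.
Integration by parts gives
\[
(1+\lambda^2)^{2m}|F(\lambda)|\leq\|(1-\partial^2)^{2m}(\theta G)\|_1
\leq a\,e^{-\rho^2/(4+\eta)}.
\]
Factoring out $(I+tH_0)^{-m}$ on each side and using Lemma~\ref{lnash}, we obtain
\[
|(\varphi_2,S_t\varphi_1)|\leq
a\,v(t)\,e^{-\rho^2/(4+\eta)}\,\|\varphi_1\|_1\,\|\varphi_2\|_1.
\]
This bounds $K_t$ almost everywhere on
$\{\psi\geq\beta\}\times\{\psi\leq\alpha\}$. Let $\psi$ range over $\cd_0$ and
$\alpha,\beta$ over the rationals. Since $0\in\cd$ also gives
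$K_t\leq a\,v(t)$, we obtain (\ref{egauss}).

For the lower bound let $B$ be a Euclidean ball of radius $R+Mt^{1/2}$ centred in
$\supp\varphi$. By (\ref{egauss}) and $d_C(x\,;y)\geq|x-y|/\kappa$ one can fix
$M$, independent of $\varphi$ and $t\geq1$, such that
$\int_{B^{\rm c}}S_t\varphi\leq\|\varphi\|_1/2$. Conservation then gives
\[
4^{-1}\|\varphi\|_1^2\leq\Big(\int_BS_t\varphi\Big)^2
\leq|B|\,\|S_t\varphi\|_2^2\leq a\,t^{d/2}\,(\varphi,S_t\varphi).
\]
The last assertion follows by letting $\varphi$ concentrate at $x$.
\end{pf}

\section{Subelliptic resolvent estimates}\label{S5}

Call a measurable set $\Omega$ {\bf invariant} if
$S_tL_2(\Omega)\subseteq L_2(\Omega)$ for all $t>0$. By self-adjointness this
means that multiplication by $\one_\Omega$ commutes with all bounded functions of
$H_0$. Set $B_C(x\,;r)=\{y:d_C(x\,;y)<r\}$.

The idea of the next proof is that of \cite{ERSZ1}, Section~5. Since we know that
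waves conserve the integral, we need no holomorphic functional calculus on
$L_\infty$ and no approximation of the distance.

\begin{thm}\label{tvol}
\mbox{}
\begin{tabel}
\item For each $m\in\Ni$ there is an $a>0$, depending only on $m$, with the
following property. If $r>0$ and the kernel $k$ of $(I+r^2H_0)^{-2m}$ is
continuous at $(x,x)$ then
\[
a\,|B_C(x\,;r)|\geq k(x\,;x)^{-1}\geq\|(I+r^2H_0)^{-m}\|_{2\to\infty}^{-2}.
\]
\item If $(\ref{esub})$ holds and $\Omega$ is open and invariant then
\[
|B_C(x\,;r)\cap\Omega|\geq a\,(r\wedge1)^{d/\gamma}
\]
for all $x\in\Omega$ and $r>0$, where $a>0$ depends only on $d,\gamma,\mu,\nu$.
\end{tabel}
\end{thm}

Theorem~5.1 of \cite{ERSZ1} is Statement~I for strongly elliptic $C$ and $4m>d$.
In that case $k$ is continuous by the classical theory, which is needed only to
give $k(x\,;x)$ a meaning.

\medskip

\begin{pf}
In Statement~I take $\Omega=\Ri^d$. Let $\varphi_j$ be the indicator of the
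Euclidean ball with centre $x$ and radius $1/j$, normalized in $L_1$. Put
\[
N=\liminf_{j\to\infty}\|(I+r^2H_0)^{-m}\varphi_j\|_2^2.
\]
In Statement~I one has
$N=k(x\,;x)\leq\|(I+r^2H_0)^{-m}\|_{2\to\infty}^2$. In Statement~II
Lemma~\ref{lnash} gives $N\leq a\,(r\wedge1)^{-d/\gamma}$ for a fixed large $m$.
So it suffices to prove $1\leq a\,N\,|B_C(x\,;r)\cap\Omega|$ with $a$ depending
only on $m$.

Fix an even $\Psi\in C_c^\infty\langle-1/2,1/2\rangle$ with $\int\Psi=1$ and set
$u_j=\int\Psi(s)\,W_{rs}\varphi_j\,ds$. Since $\widehat\Psi$ decays rapidly,
$\|u_j\|_2\leq a\,\|(I+r^2H_0)^{-m}\varphi_j\|_2$. Hence a subsequence has a
weak limit $u$ with $\|u\|_2^2\leq aN$.

By Proposition~\ref{pwave}.II the $u_j$ have a common bounded support and
integral one. So $\int u=1$. For large $j$ the function $u_j$ vanishes outside
$\Omega$, by invariance. For each $\psi\in\cd_0$ it also vanishes on
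$\{\psi>\psi(x)+3r/4\}$ once $j$ is large, by Proposition~\ref{pwave}.I. These
countably many sets cover the complement of $B_C(x\,;r)$. Thus $u$ vanishes
outside $B_C(x\,;r)\cap\Omega$, and the Cauchy--Schwarz inequality completes the
proof.
\end{pf}

In one dimension the volume bound controls the distance.

\begin{thm}\label{tone}
Let $d=1$ and $C=c$, and assume $(\ref{esub})$. Then $c>0$ almost everywhere and,
for $x<y$,
\[
\kappa^{-1}|x-y|\leq d_C(x\,;y)=\int_x^yc^{-1/2}
\leq a\,\big(|x-y|^\gamma\vee|x-y|\big).
\]
\end{thm}
\begin{pf}
The identity holds for every $c$. Indeed $|\psi'|\leq c^{-1/2}$ for
$\psi\in\cd$, and $\cd$ contains the primitives of $c^{-1/2}\wedge j$ for
$j\in\Ni$. By Corollary~\ref{ccomp} the viscosity operator of $c+\varepsilon$ is
$H_\varepsilon$, and it satisfies (\ref{esub}) with the same constants. For this
operator $\langle x,y\rangle$ is a ball of radius
$r=2^{-1}\int_x^y(c+\varepsilon)^{-1/2}$. So Theorem~\ref{tvol}.II gives
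$|x-y|\geq a_1(r\wedge1)^{1/\gamma}$, with $a_1$ independent of $\varepsilon$.
If $|x-y|<a_1$ this means $r\leq(|x-y|/a_1)^\gamma$. Let $\varepsilon\to0$, and
subdivide longer intervals. Finiteness of the integral forces $c>0$ almost
everywhere.
\end{pf}

\begin{remarkn}\label{rsmooth}
The two inequalities also hold for the distance $d'$ of \cite{ERSZ1}, since
$\kappa^{-1}|x-y|\leq d'\leq d_C$. The identity can fail for $d'$. Let $c=1$ on a
dense open set whose complement has positive measure, and $c=1/4$ elsewhere. A
smooth $\psi\in\cd$ has $|\psi'|\leq1$ everywhere, by continuity. So
$d'(x\,;y)=|x-y|$, which is smaller than $\int_x^yc^{-1/2}$ for some $x<y$.
\end{remarkn}

\section{Separation properties}\label{S6}

We begin with the general criterion for separation, Lemma~6.4 of \cite{ERSZ1}.
Our proof is related to the invariance criteria for forms in \cite{Ouh} and
\cite{ArE}, but it needs only (\ref{evar}).

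\begin{prop}\label{psep}
Let $\Omega$ be measurable. Suppose there are Lipschitz functions
$\chi_j\colon\Ri^d\to[0,1]$ such that $\chi_j\to\one_\Omega$ almost everywhere and
$\Gamma(\chi_j)\to0$ in $L_{1,\rm loc}$. Then $\Omega$ is invariant.
\end{prop}
\begin{pf}
Set $U=2\,\one_\Omega-1$, $U_j=2\chi_j-1$ and $Q=(I+H_0)^{-1}$. If
$\varphi\in C_c^\infty$ then $U_j\varphi\to U\varphi$ in $L_2$. Since
$|U_j|\leq1$,
\[
h(U_j\varphi)^{1/2}\leq h(\varphi)^{1/2}+2\,\|\Gamma(\chi_j)^{1/2}\varphi\|_2
\longrightarrow h(\varphi)^{1/2}.
\]
Use $U_j\varphi$ as a test function in (\ref{evar}) for $Uf$. In the limit,
\[
(Uf,QUf)\geq2\RRe(f,\varphi)-\|\varphi\|_2^2-h(\varphi).
\]
The supremum over $\varphi$ gives $UQU\geq Q$. Since $U^2=I$, conjugation by $U$
gives the opposite inequality. So $U$ commutes with $Q$, and hence with $S$.
\end{pf}

Subellipticity of the examples rests on an inequality of Pitt type for functions
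of mean zero; see \cite{SaW} for the general theory. Related embeddings of
weighted Sobolev spaces are classical (see \cite{JeK}, Section~4). The case we
need has a direct proof.

\begin{lemma}\label{lpitt}
If $\delta\in\langle1/2,1\rangle$ then there is an $a>0$ such that
\[
\big\||\xi|^{1-\delta}\widehat\varphi\big\|_2\leq
a\,\big\||x-x_0|^\delta\varphi'\big\|_2
\]
for all $\varphi\in C_c^\infty(\Ri)$ and $x_0\in\Ri$.
\end{lemma}
\begin{pf}
By translation assume $x_0=0$. Since $\int\varphi'=0$,
\[
|\xi|^{1-\delta}|\widehat\varphi(\xi)|
\leq|\xi|^{-\delta}\Big|\int(e^{-ix\xi}-1)\,\varphi'(x)\,dx\Big|
\leq\int(|s|\wedge2)\,|\xi|^{-1-\delta}|\varphi'(s/\xi)|\,ds.
\]
The $L_2$-norm of $\xi\mapsto|\xi|^{-1-\delta}\varphi'(s/\xi)$ equals
$|s|^{-\delta-1/2}\||x|^\delta\varphi'\|_2$. So Minkowski's inequality gives the
result with $a=\int(|s|\wedge2)\,|s|^{-\delta-1/2}\,ds<\infty$.
\end{pf}

The lemma applies in every dimension, and the surface of degeneracy need not be
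flattened. The choices $g(x)=x$ on $\Ri$ and $g(x)=|x|^2-1$ in the next
proposition give the subelliptic operators of Examples~6.7, 6.9 and 6.11 of
\cite{ERSZ1}.

\begin{prop}\label{pex}
Let $g\in C^1(\Ri^d)$ be real, with $|g(x)|\to\infty$ as $|x|\to\infty$ and
$\nabla g\neq0$ on $Z=\{g=0\}$. Let $\delta\in\langle1/2,1\rangle$ and
$c=(|g|\wedge1)^{2\delta}$. If $b^{-1}c\,I\leq C\leq b\,c\,I$ for some $b\geq1$
then $H_0$ is subelliptic of order $\gamma=1-\delta$ and $\{g<0\}$ is invariant.
\end{prop}
\begin{pf}
Given $z\in Z$, choose orthonormal coordinates in which every component of
$\nabla g(z)$ is non-zero. There are a closed ball $B$ centred at $z$ and an
$\eta>0$ such that $|g|\leq1$ and $|\partial_ig|\geq\eta$ on $B$ for all $i$. On
each chord of $B$ parallel to an axis $g$ is monotone. Hence on this chord
\begin{equation}
|g(x)|\geq\eta\,|x-x_0|, \label{echord}
\end{equation}
where $x_0$ is the point of the chord at which $|g|$ is least. Let
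$\varphi\in C_c^\infty$ be supported in $B$. Apply Lemma~\ref{lpitt} on each
line, and Plancherel's theorem in the remaining variables. This gives
\[
\|\Delta^{\gamma/2}\varphi\|_2^2
\leq\sum_{i=1}^d\int|\xi_i|^{2\gamma}|\widehat\varphi|^2
\leq a\sum_{i=1}^d\int c\,|\partial_i\varphi|^2\leq a\,h(\varphi).
\]

Cover the compact set $Z$ by the interiors of finitely many such balls. Choose
smooth $\tau_1,\ldots,\tau_N$, supported in these balls, whose sum is $1$ near
$Z$. Put $\tau_0=1-\sum_{k\geq1}\tau_k$. On $\supp\tau_0$ the matrix $C$ is
strongly elliptic, and $\Delta^\gamma\leq I+\Delta$. Therefore every
$\varphi\in C_c^\infty$ satisfies
\[
\|\Delta^{\gamma/2}\varphi\|_2^2
\leq a\sum_{k=0}^N\big(h(\tau_k\varphi)+\|\tau_k\varphi\|_2^2\big)
\leq a\,\big(h(\varphi)+\|\varphi\|_2^2\big).
\]
Corollary~\ref{ccomp} now gives (\ref{esub}).

For large $j$ the layer $\{|g|<1/j\}$ lies in the union of the balls. By
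(\ref{echord}) its measure is at most $a/j$. In particular $|Z|=0$. The Lipschitz
functions $\chi_j=(1-j\,g_+)_+$ converge to $\one_{\{g<0\}}$ almost everywhere,
and
\[
\int\Gamma(\chi_j)\leq a\,j^{-2\delta}\cdot j^2\cdot j^{-1}\longrightarrow0.
\]
So Proposition~\ref{psep} applies.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{tmain}.IV]
The coefficients (\ref{eexample}) are of class $C^{2\delta}$, since
$s\mapsto|s|^{2\delta}$ is. Proposition~\ref{pex}, with $g=|x|^2-1$, shows that
$H_0$ is subelliptic of order $1-\delta$ and that $\Omega$ is invariant. Hence
$S_t\one_\Omega=\one_\Omega S_t\one=\one_\Omega$, that is,
\[
\int_\Omega K_t(x\,;y)\,dy=\one_\Omega(x)
\]
for almost all $x$. (The kernel is a function by Lemma~\ref{lnash}. Each property
to be refuted presupposes this in any case.) Since $K_t\geq0$, it vanishes almost
everywhere on $\Omega^{\rm c}\times\Omega$. This excludes a Gaussian lower bound.
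The identity also gives $\|K_t\|_\infty\geq|\Omega|^{-1}$ for all $t>0$, which
excludes an upper bound $a\,t^{-d/2}$ for large $t$. Finally, if $K_t$ were
continuous then the integral would be continuous in $x$. But $\one_\Omega$ does
not agree almost everywhere with a continuous function.
\end{pf}

\end{document}
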